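\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{The Branching Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Near actions of $\SL_3(\Z)$ and other lattices of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An almost invariant subset of a $G$-set inherits a near action of $G$, that is, an action modulo finite sets. We show that $\SL_3(\Z)$ has infinitely many one-ended near actions which do not arise in this way, even after passing to a subgroup of finite index. The corresponding operators represent the group modulo finite rank, but are not compressions of a unitary representation modulo any Schatten ideal. The same holds for $\Sp_4(\Z)$ and for two families of cocompact lattices.
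\end{abstract}

\maketitle

\section{Introduction}

Near actions were studied systematically by Cornulier in \cite{Near}. The standard way to produce one is to restrict a genuine action to an almost invariant subset, and a basic problem of the subject is to decide, for a given group, whether every near action is obtained like this. For a lattice of higher rank this is a question of rigidity. By property (T), an almost invariant subset differs from an invariant one by finitely many points \cite{Comm}, so the problem asks whether permutations which satisfy the defining relations of the lattice off a finite set can always be repaired by finitely many changes. To our knowledge this was open for $\SL_3(\Z)$. In this paper we show that the answer is negative, and that it remains negative when the repair may be made with operators in place of permutations.

A \emph{near action} of a group $G$ on a set $Z$ assigns to each $g\in G$ a permutation $z\mapsto z\cdot g$ of $Z$, in such a way that for all $g,h\in G$
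\[
(z\cdot g)\cdot h=z\cdot gh\quad\text{for almost all } z\in Z.
\]
Here and below ``almost all'' means all but finitely many. (These are the balanced near actions of \cite{Near}, where bijections between cofinite subsets are also allowed.) A map $j$ from a cofinite subset of $Z$ to another set with a near action is \emph{almost equivariant} if, for each $g$, we have $j(z\cdot g)=j(z)\cdot g$ for almost all $z$. An \emph{isomorphism} is an almost equivariant bijection between cofinite subsets. A subset $B\subseteq Z$ is \emph{almost invariant} if each $B\cdot g$ differs from $B$ by a finite set. An infinite $Z$ is \emph{one-ended} if every such subset is finite or cofinite.

\begin{definition}
A near action of $G$ on $Z$ is \emph{completable} if there is an almost equivariant injection from a cofinite subset of $Z$ into a $G$-set.
\end{definition}

The image of such an injection is almost invariant, so these are the near actions obtained by restriction. The example to keep in mind is one from \cite{Near}. The group $\Z^2$ has a near action on the lattice points of a $k$-fold cover of the plane branched at the origin. For $k\geq2$ it is not completable, because a large square about the origin does not lift to a closed path.

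A near action also defines unitaries $T_g$ on $\ell^2(Z)$ by $T_g\delta_z=\delta_{z\cdot g^{-1}}$, and the operators $T_gT_h-T_{gh}$ have finite rank. In the completable case the $T_g$ are, up to finite rank, Toeplitz operators: they are compressions of a permutation representation. One may ask more generally for a unitary representation, with an error in a Schatten ideal $\Sch_p$. Our theorem excludes this as well.

\begin{maintheorem}
Let $G$ be one of the following groups:
\begin{enumerate}
\item $\SL_3(\Z)$;
\item $\Sp_4(\Z)$;
\item a cocompact lattice in $\SL_3(\R)$ containing an element of order two;
\item a cocompact lattice in an almost simple algebraic group of rank two over a non-archimedean local field.
\end{enumerate}
Then $G$ has one-ended near actions on countable sets $Z_k$, $k\geq 2$, no two of which are isomorphic, and none of which is completable on any subgroup of finite index.

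Moreover, for $k\geq2$ and $1\leq p<\infty$, there is no unitary representation $\pi$ of $G$ on a Hilbert space $\K$ with an isometry $V\colon\ell^2(Z_k)\to\K$ such that $V^*\pi(g)V-T_g\in\Sch_p$ for all $g\in G$.
\end{maintheorem}

In each case $Z_k$ is a $k$-fold cover of a transitive $G$-set, obtained by branching along a subspace of codimension two in the symmetric space or building. Case (4), where the subspace is a point, is a direct analogue of Cornulier's example. In the symmetric spaces the branch locus is unbounded, and one must divide by a subgroup of its stabiliser to make the set of errors finite.

Cyclic covers branched along totally geodesic subspaces are familiar from the work of Gromov and Thurston \cite{GT}, and fixed sets of involutions were used to construct cohomology of arithmetic groups by Millson and Raghunathan \cite{MR}. Property (T) was combined with second cohomology to obstruct completely positive liftings by Ioana, Spaas and Wiersma \cite{ISW}. The last part of the theorem is in a similar spirit, and relies on the fixed point theorem quoted in Section \ref{sec:operators}.

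We make no claim about $\SL_n(\Z)$ for $n\geq4$, or about lattices of rank two outside the list. We also do not decide whether $\Sch_p$ can be replaced by the ideal of compact operators.

\section{An obstruction to completability}

Each relation of $G$ holds off a finite subset of $Z$. In a completable near action a single finite set accounts for the failure of all the relations among a given finite set of elements. We use this observation to define an invariant.

The \emph{trajectory} of $z\in Z$ under a word $w=(s_1,\dots,s_l)$ in the elements of $G$ is the sequence $z_0=z$, $z_j=z_{j-1}\cdot s_j$. It is \emph{closed} if $z_l=z_0$. We call $w$ a \emph{relation} if $s_1\cdots s_l=e$, and we write $w^m$ for the word obtained by repeating $w$ a total of $m$ times.

\begin{definition}
The \emph{order} of a near action is the least $m\geq1$, if there is one, with the following property. For every finite $S\subseteq G$ there is a finite $E\subseteq Z$ such that, for every relation $w$ with letters in $S$, all trajectories under $w^m$ which avoid $E$ are closed.
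\end{definition}

\begin{lemma}\label{order}
Isomorphic near actions have the same order. A completable near action has order $1$.
\end{lemma}

\begin{proof}
Let $j$ be an almost equivariant injection from a cofinite subset of $Z$ to $Z'$. Suppose that $m$ has the stated property for $Z'$. Given $S$, let $E'\subseteq Z'$ be the corresponding finite set. Let $E$ consist of $j^{-1}(E')$ together with those $z$ for which one of the equations $j(z\cdot s)=j(z)\cdot s$, $s\in S$, is undefined or false. Then $E$ is finite, and $j$ takes trajectories with letters in $S$ which avoid $E$ to trajectories which avoid $E'$. As $j$ is injective, $m$ has the property for $Z$. Both assertions follow, since a genuine action has order $1$.
\end{proof}

\section{Near actions from branched covers}\label{sec:branching}

Let $G$ act by homeomorphisms on a simply connected space $X$. Fix a base point $x_0$ and, for each $s\in G$, a path $\gamma_s$ from $x_0$ to $sx_0$. Let $\nu\colon X\to\C$ be a continuous function with zero set $Y$, and let $k\geq2$. The space
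\[
N=\{(x,t)\in (X\setminus Y)\times\C \mid t^k=\nu(x)\}
\]
is a $k$-fold cover of $X\setminus Y$. The group $\mu_k$ of $k$th roots of unity acts simply transitively on its fibres.

\begin{definition}\label{admissible}
A subgroup $H\leq G$ which preserves $Y$ is \emph{$k$-admissible} if:
\begin{enumerate}
\item for every compact $K\subseteq X$ there are only finitely many cosets $Hg$ such that $gK$ meets $Y$;
\item the action of $H$ on $X\setminus Y$ lifts to an action on $N$ by homeomorphisms commuting with $\mu_k$.
\end{enumerate}
\end{definition}

These conditions will give us a near action. To compute its order we need loops which encircle $Y$ while staying far from $H$.

\begin{definition}\label{links}
A subgroup $G_0\leq G$ \emph{links $Y$} (relative to $H$) if there is a finite $S\subseteq G_0$ with the following property. For every finite $D\subseteq G$ there are elements $g_0,g_1,\dots,g_l=g_0$ of $G_0\setminus HD$ such that each $s_j=g_{j-1}^{-1}g_j$ lies in $S$, the loop formed by the paths $g_{j-1}\gamma_{s_j}$ misses $Y$, and $\nu$ has winding number $1$ along this loop.
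\end{definition}

Suppose that $H$ is $k$-admissible, fix a lifted action, and put $\Omega=H\backslash G$. For a coset $\omega=Hg$ with $gx_0\notin Y$ we define
\[
Z_\omega=H\backslash\{(g',n)\in \omega\times N\mid n\text{ lies over }g'x_0\},
\]
where $H$ acts diagonally. The choice of a representative $g\in\omega$ identifies $Z_\omega$ with the fibre of $N$ over $gx_0$. For each of the finitely many remaining cosets we let $Z_\omega$ be a copy of $\mu_k$. Let $Z$ be the disjoint union of the sets $Z_\omega$. Thus $\mu_k$ acts freely on $Z$ with quotient $\Omega$.

Let $s\in G$ and $\omega=Hg$. If the path $g\gamma_s$ misses $Y$, then lifting it to $N$ gives a $\mu_k$-equivariant bijection $Z_\omega\to Z_{\omega s}$. This does not depend on the representative $g$, because $H$ carries lifted paths to lifted paths. For the finitely many cosets for which $g\gamma_s$ meets $Y$ we choose any $\mu_k$-equivariant bijection $Z_\omega\to Z_{\omega s}$. Together these maps form a permutation $z\mapsto z\cdot s$ of $Z$.

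\begin{proposition}\label{construction}
These permutations define a near action of $G$ on $Z$. Its restriction to any subgroup which links $Y$ has order $k$, and so is not completable.
\end{proposition}

\begin{proof}
Let $s,s'\in G$. The concatenation of $\gamma_s$ and $s\gamma_{s'}$ is homotopic to $\gamma_{ss'}$ relative to its endpoints, by a homotopy with compact image $K$. For almost all cosets $Hg$ the set $gK$ misses $Y$. For these cosets the translated homotopy lifts to $N$, and so $(z\cdot s)\cdot s'=z\cdot ss'$ on $Z_{Hg}$. Since the fibres are finite we have a near action.

Following a relation $w$ maps each $Z_\omega$ to itself and commutes with $\mu_k$, so it acts on $Z_\omega$ as an element of $\mu_k$. Hence every trajectory under $w^k$ is closed.

Now let $G_0$ link $Y$, let $S$ be as in Definition \ref{links}, and let $E\subseteq Z$ be finite. Choose a finite $D\subseteq G$ such that $E$ lies over $H\backslash HD$, and take $g_0,\dots,g_l$ as in that definition. The word $w=(s_1,\dots,s_l)$ is a relation. It acts on $Z_{Hg_0}$ by continuing a $k$th root of $\nu$ along a loop of winding number $1$, that is, by $e^{2\pi i/k}$. The trajectory of a point of $Z_{Hg_0}$ under $w^m$ lies over the cosets $Hg_j$, so it avoids $E$, and it is closed only when $k$ divides $m$. The order is therefore $k$, and Lemma \ref{order} applies.
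\end{proof}

\begin{proposition}\label{oneend}
If $G$ has property (T) and links $Y$, then $Z$ is one-ended.
\end{proposition}

\begin{proof}
The linking condition implies that $\Omega$ is infinite. Let $B\subseteq Z$ be almost invariant and put $f(\omega)=|B\cap Z_\omega|$. Each translate of $f$ differs from $f$ at finitely many points, so $G$ acts isometrically on the affine space $f+\ell^2(\Omega)$. By property (T) there is a fixed point, and this is a constant function $d$. As $f$ takes integer values, $f(\omega)=d$ for almost all $\omega$.

Let $S$ be as in Definition \ref{links}. Only finitely many cosets $\omega$ have $f(\omega)\neq d$, or have a point $z\in Z_\omega$ and an $s\in S$ such that exactly one of $z$ and $z\cdot s$ lies in $B$. Choose $g_0,\dots,g_l$ avoiding all these cosets. Then $B\cap Z_{Hg_0}$ has $d$ elements and is invariant under $e^{2\pi i/k}$. Hence $d$ is $0$ or $k$, and $B$ is finite or cofinite.
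\end{proof}

\section{Branch loci for lattices of rank two}\label{sec:lattices}

In this section we verify the hypotheses of Section \ref{sec:branching} for the groups listed in the introduction.

\begin{proposition}\label{examples}
Let $G$ be as in the Branching Theorem. There is a choice of $X$, $\nu$, $x_0$ and the paths $\gamma_s$ such that, for every $k\geq2$, the group $G$ has a $k$-admissible subgroup $H$, relative to which every subgroup of finite index in $G$ links $Y$.
\end{proposition}

In the first three cases $Y$ will be the fixed set of an involution, and admissibility comes from the next lemma.

\begin{lemma}\label{centraliser}
Suppose that $X$ is a manifold on which $G$ acts properly, that $Y$ is the fixed set of an element $\iota\in G$, and that $X\setminus Y$ is connected. Suppose also that the centraliser $C$ of $\iota$ has a subgroup $H_1\times H_2$ of finite index such that:
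\begin{enumerate}
\item each $H_j$ is a finitely generated free group (possibly trivial) or the fundamental group of a closed orientable surface of positive genus;
\item every element of $H_1\times H_2$ acts on $X\setminus Y$ by a map homotopic to the identity.
\end{enumerate}
Then for every $k\geq2$ some subgroup of finite index in $C$ is $k$-admissible.
\end{lemma}

\begin{proof}
If $gK$ meets $Y$ then $g^{-1}\iota g$ fixes a point of $K$. For compact $K$ there are finitely many such elements of $G$, and $g^{-1}\iota g$ determines the coset $Cg$. Condition (1) of Definition \ref{admissible} therefore holds for $C$ and for all its subgroups of finite index.

For $h\in H_1\times H_2$ the map $(\nu\circ h)/\nu$ from $X\setminus Y$ to $\C\setminus\{0\}$ is null-homotopic. Since $X\setminus Y$ is connected, it has exactly $k$ continuous $k$th roots $f$. The pairs $(h,f)$, with the product
\[
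(h,f)(h',f')=(hh',(f\circ h')f'),
\]
form a central extension of $H_1\times H_2$ by $\mu_k$. This acts on $N$ by $(x,t)\mapsto(hx,f(x)t)$, so it remains to split the extension over a subgroup of finite index.

It splits over a free factor. A surface group has a subgroup of index $k$, and restriction to this subgroup is the $k$th power map on $H^2(\,\cdot\,;\mu_k)\cong\mu_k$, which is trivial. After shrinking the factors we may thus choose splittings $\sigma_j$ over $H_j$. The commutator $[\sigma_1(h_1),\sigma_2(h_2)]$ lies in $\mu_k$ and is multiplicative in each variable. It is therefore trivial when $h_1$ lies in the kernel $H_1'$ of the map from $H_1$ to its abelianisation modulo $k$. This kernel has finite index, and $\sigma_1\sigma_2$ is a splitting over $H_1'\times H_2$.
\end{proof}

\subsection{The groups $\SL_3(\Z)$ and $\Sp_4(\Z)$}

For $G=\SL_3(\Z)$ let $X$ be the cone of positive definite real symmetric $3\times3$ matrices, with the proper action $Q\mapsto gQg^T$. Put
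\[
x_0=I,\qquad \nu(Q)=Q_{13}+iQ_{23},\qquad \iota=\mathrm{diag}(-1,-1,1).
\]
The zero set $Y$ of $\nu$ is the fixed set of $\iota$. The centraliser of $\iota$ in $G$ is isomorphic to $\GL_2(\Z)$. It has a finitely generated free subgroup of finite index lying in the upper left copy of $\SL_2(\R)$, which is connected and preserves $Y$.

For $G=\Sp_4(\Z)$ let $X$ be the Siegel space of complex symmetric matrices
\[
\tau=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{pmatrix}
\]
with positive definite imaginary part, with its usual proper action. Put
\[
x_0=iI,\qquad \nu(\tau)=\tau_2,\qquad \iota=\mathrm{diag}(1,-1,1,-1).
\]
The element $\iota$ changes the sign of $\tau_2$, so its fixed set is $Y$. Its centraliser is $\SL_2(\Z)\times\SL_2(\Z)$. This is virtually a product of two finitely generated free groups, and it lies in the connected group $\SL_2(\R)\times\SL_2(\R)$, which preserves $Y$.

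In both cases $X$ is open and convex, and $Y$ is its intersection with a linear subspace of real codimension two. Hence $X\setminus Y$ is connected, and Lemma \ref{centraliser} provides a $k$-admissible subgroup $H$. We take the paths $\gamma_s$ to be straight segments.

To verify the linking condition we use three unipotent elements $a,b,c$. In $\SL_3(\Z)$ these are $a=I+E_{23}$, $b=I+E_{13}$ and $c=I$. In $\Sp_4(\Z)$ they are the unipotent matrices which act by
\begin{align*}
a(\tau_1,\tau_2,\tau_3)&=(\tau_1,\ \tau_2+\tau_1,\ \tau_3+2\tau_2+\tau_1),\\
b(\tau_1,\tau_2,\tau_3)&=(\tau_1,\ \tau_2+1,\ \tau_3),\\
c(\tau_1,\tau_2,\tau_3)&=(\tau_1,\ \tau_2,\ \tau_3+1).
\end{align*}
In either case $c$ commutes with $a$ and $b$, we have $aba^{-1}=bc^2$, and the group $P=\langle a,b,c\rangle$ acts on $X$ by affine maps. Furthermore $\phi(g)=\nu(gx_0)$ defines a homomorphism $P\to\Z[i]$, with $\phi(a)=i$, $\phi(b)=1$ and $\phi(c)=0$. Since $x_0\in Y$, this homomorphism vanishes on $H\cap P$. It follows that $\phi$ takes only finitely many values on $P\cap HD$ when $D$ is finite.

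Let $G_0$ have finite index in $G$. Choose $n\geq1$ such that the set $S=\{a^{\pm n},b^{\pm n},c^{\pm n}\}$ lies in $G_0$, and let $R$ be a positive multiple of $n$. Starting from $g_0=b^{-R}a^{-R}$, we follow the relation
\[
b^{2R}a^{2R}b^{-2R}a^{-2R}c^{8R^2}=e,
\]
written as a word in $S$, to obtain $g_0,g_1,\dots,g_l=g_0$. As $P$ acts affinely and $\nu$ is linear, $\nu$ maps the path $g_{j-1}\gamma_{s_j}$ to the segment from $\phi(g_{j-1})$ to $\phi(g_j)$. The image of the loop therefore runs once anticlockwise around the square with vertices $\pm R\pm iR$. For large $R$ the boundary of this square misses $\phi(P\cap HD)$, so no $g_j$ lies in $HD$. Thus $G_0$ links $Y$.

\subsection{Cocompact lattices}

Here the loops need not be written down in the group.

\begin{lemma}\label{cocompact}
Suppose that $G$ acts properly and cocompactly by isometries on a proper CAT(0) space $X$, that the paths $\gamma_s$ are geodesics, and that $Y$ is non-empty and $H$-invariant. If there are loops arbitrarily far from $Y$ along which $\nu$ has winding number $1$, then every subgroup $G_0$ of finite index links $Y$.
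\end{lemma}

\begin{proof}
Choose $r$ such that every point of $X$ is within $r$ of $G_0x_0$, and let $S$ be the finite set of $s\in G_0$ with $d(x_0,sx_0)\leq2r+1$. Divide one of the given loops into arcs of diameter at most $1$, with endpoints $y_0,\dots,y_l=y_0$. Choose $g_j\in G_0$ with $d(y_j,g_jx_0)\leq r$ and $g_l=g_0$. Then $g_{j-1}^{-1}g_j\in S$.

The closed ball of radius $r+1$ about $y_j$ is convex, and contains the $j$th arc and the points $g_{j-1}x_0$ and $g_jx_0$. If the loop is further than $r+1$ from $Y$ then these balls miss $Y$, so the loop is homotopic in $X\setminus Y$ to the geodesic polygon with vertices $g_jx_0$. Finally, for finite $D$ the set $HDx_0$ lies within bounded distance of $Y$. For a sufficiently distant loop, therefore, no $g_j$ lies in $HD$.
\end{proof}

Let $G$ be a cocompact lattice in $\SL_3(\R)$ containing an element of order two. After conjugating we may assume that this element is $\iota=\mathrm{diag}(-1,-1,1)$. Let $X$ be the symmetric space of positive definite matrices of determinant $1$, with $x_0=I$ and $\nu(Q)=Q_{13}+iQ_{23}$. The fixed set $Y$ of $\iota$ is a copy of $\mathbb{H}^2\times\R$ and has codimension two.

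Applying the first paragraph of the proof of Lemma \ref{centraliser} to a compact $K$ with $GK=X$ shows that the centraliser $C$ of $\iota$ acts cocompactly on $Y$. By Selberg's lemma $C$ is virtually torsion-free. A closed manifold modelled on $\mathbb{H}^2\times\R$ is finitely covered by the product of a closed orientable surface and a circle \cite{Scott}, so $C$ is virtually the product of a surface group and $\Z$. The centraliser of $\iota$ in $\SL_3(\R)$ has two components, and by shrinking the factors we may place this product in the identity component. Lemma \ref{centraliser} now gives a $k$-admissible subgroup.

For $v\in\R^2$ put $u(v)=I+v_1E_{13}+v_2E_{23}$. Then $\nu(u(v)x_0)=v_1+iv_2$, so each circle about the origin gives a loop of winding number $1$. Since $\iota u(v)x_0=u(-v)x_0$, we have
\[
2\,d(u(v)x_0,Y)\geq d(u(v)x_0,u(-v)x_0)=d(u(2v)x_0,x_0),
\]
which tends to infinity with $|v|$. Hence Lemma \ref{cocompact} applies.

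In case (4) let $X$ be the Bruhat--Tits building. Identify an apartment isometrically with $\C$, so that $0$ is an interior point $y$ of a chamber. Let $\nu$ be the retraction onto this apartment centred at that chamber. It preserves distances from $y$, so $Y=\{y\}$. The trivial subgroup is $k$-admissible because the action is proper, and Lemma \ref{cocompact} applies to the circles about $y$ in the apartment. This completes the proof of Proposition \ref{examples}.

\section{Compressions of unitary representations}\label{sec:operators}

We now show that a unitary representation which compresses to the operators $T_g$ modulo $\Sch_p$ would yield a completion of the near action. We use the following theorem. It is due to de Laat and de la Salle in the real case, extending work of Oppenheim, and to Lafforgue and Liao in the non-archimedean case; see \cite{LS} and the references given there.

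\begin{theorem}\label{fixedpoint}
Let $G$ be a lattice in an almost simple algebraic group of rank at least two over a local field. Every action of $G$ by affine isometries on a uniformly convex Banach space has a fixed point.
\end{theorem}

The idea is that taking $k$th tensor powers removes the branching. This produces a genuine affine action, and the $k$th roots of a fixed point form a $G$-set.

\begin{proposition}\label{schatten}
Let $G$ be as in Theorem \ref{fixedpoint}, and let $Z$ be the near action constructed from a $k$-admissible subgroup of infinite index. Suppose that $\pi$ is a unitary representation of $G$ on $\K$ and that $V\colon\ell^2(Z)\to\K$ is an isometry. If, for some $1\leq p<\infty$, we have $V^*\pi(g)V-T_g\in\Sch_p$ for all $g\in G$, then $Z$ is completable.
\end{proposition}

\begin{proof}
Put $A_g=T_g-V^*\pi(g)V$ and $R_g=\pi(g)V-VT_g$. As $T_g$ is unitary, $R_g^*R_g=T_g^*A_g+A_g^*T_g$, and so $R_g\in\Sch_q$ for $q=2p\geq2$. For $z\in Z$ define unit vectors
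\[
e_z=\frac1{\sqrt k}\sum_{\lambda\in\mu_k}\overline\lambda\,\delta_{\lambda z},\qquad \eta_z=Ve_z .
\]
Then $\eta_{\lambda z}=\lambda\eta_z$, so $\xi(\omega)=\eta_z^{\otimes k}$ is independent of the choice of $z\in Z_\omega$. The permutations of $Z$ commute with $\mu_k$, which gives
\begin{equation}\label{defect}
\pi(g)\eta_z-\eta_{z\cdot g^{-1}}=R_ge_z.
\end{equation}
If we choose one point $z$ in each $Z_\omega$ then the vectors $e_z$ are orthonormal, and by Jensen's inequality
\begin{equation}\label{summable}
\sum\|R_ge_z\|^q\leq\sum\langle |R_g|^qe_z,e_z\rangle\leq\mathrm{Tr}\,|R_g|^q<\infty .
\end{equation}

Let $G$ act on functions $f\colon\Omega\to\K^{\otimes k}$ by $(gf)(\omega)=\pi(g)^{\otimes k}f(\omega g)$. For unit vectors we have $\|\eta^{\otimes k}-\theta^{\otimes k}\|\leq k\|\eta-\theta\|$, so \eqref{defect} and \eqref{summable} show that $g\xi-\xi$ lies in $\ell^q(\Omega;\K^{\otimes k})$. This space is uniformly convex. By Theorem \ref{fixedpoint} there is a fixed point $\zeta\in\xi+\ell^q(\Omega;\K^{\otimes k})$. Thus
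\[
\pi(g)^{\otimes k}\zeta(\omega g)=\zeta(\omega),\qquad \|\zeta(\omega)-\xi(\omega)\|\to0\ \text{ as }\omega\to\infty .
\]

Let $\mathcal{V}$ be the set of $k$th tensor powers of unit vectors. From the identity $\langle\eta^{\otimes k},\theta^{\otimes k}\rangle=\langle\eta,\theta\rangle^k$ we see that, uniformly over unit vectors,
\begin{equation}\label{roots}
\|\eta^{\otimes k}-\theta^{\otimes k}\|\to0\quad\text{implies}\quad\min_{\lambda\in\mu_k}\|\eta-\lambda\theta\|\to0 .
\end{equation}
Hence a Cauchy sequence in $\mathcal{V}$ has a subsequence which lifts to a Cauchy sequence of unit vectors, and so $\mathcal{V}$ is closed. It is also invariant under $\pi^{\otimes k}$. Since $G$ is transitive on $\Omega$, the distance from $\zeta(\omega)$ to $\mathcal{V}$ is constant. This distance tends to zero and $\Omega$ is infinite, so $\zeta(\omega)\in\mathcal{V}$ for every $\omega$.

We now have a right $G$-set
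\[
W=\{(\omega,\theta)\in\Omega\times\K\mid \theta^{\otimes k}=\zeta(\omega)\},\qquad (\omega,\theta)g=(\omega g,\pi(g)^{-1}\theta).
\]
Its fibre over $\omega$ is a single $\mu_k$-orbit of unit vectors, whose points are at least $\varepsilon=|1-e^{2\pi i/k}|$ apart. By \eqref{roots}, for almost all $\omega$ and each $z\in Z_\omega$ there is a unique point $j(z)=(\omega,\theta_z)$ of $W$ with $\|\theta_z-\eta_z\|<\varepsilon/2$, and $\|\theta_z-\eta_z\|\to0$ as $z\to\infty$. Uniqueness gives $\theta_{\lambda z}=\lambda\theta_z$, so $j$ is injective.

Fix $g\in G$. The points $j(z)g$ and $j(z\cdot g)$ lie in the same fibre of $W$, and
\[
\|\pi(g)^{-1}\theta_z-\theta_{z\cdot g}\|\leq\|\theta_z-\eta_z\|+\|R_{g^{-1}}e_z\|+\|\eta_{z\cdot g}-\theta_{z\cdot g}\|.
\]
The right hand side is less than $\varepsilon$ for almost all $z$, and for these $z$ the two points coincide. Hence $j$ is almost equivariant and $Z$ is completable.
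\end{proof}

\begin{proof}[Proof of the Branching Theorem]
For each $k\geq2$ take the $k$-admissible subgroup given by Proposition \ref{examples}, and let $Z_k$ be the resulting near action. The subgroup has infinite index because $G$ links $Y$. By Proposition \ref{construction} the restriction of $Z_k$ to any subgroup of finite index has order $k$ and is not completable. By Lemma \ref{order} no two of the $Z_k$ are isomorphic. All the groups in question have property (T), so $Z_k$ is one-ended by Proposition \ref{oneend}. The final assertion follows from Proposition \ref{schatten}.
\end{proof}

\begin{remark}
For $\SL_3(\Z)$ the failure of completability is already visible on the subgroup $\langle a,b\rangle\cong\Z^2$, for which $Z_k$ contains a copy of the branched plane. That copy does not account for the statement about Schatten ideals. On the branched plane, the functions $(t/|t|)^m$, $0\leq m<k$, give an orthogonal basis on the fibre $t^k=v$ over each lattice point $v\neq0$. Lifting a fixed translation changes these by phases $1+O(1/|v|)$. For $p>2$ the operators $T_g$ of the branched plane are therefore $\Sch_p$-perturbations of $k$ copies of the regular representation of $\Z^2$.
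\end{remark}

\begin{thebibliography}{9}

\bibitem{Comm}
Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem{Near}
Y.~Cornulier, \emph{Near actions}, arXiv:1901.08065.

\bibitem{GT}
M.~Gromov and W.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987), 1--12.

\bibitem{ISW}
A.~Ioana, P.~Spaas and M.~Wiersma, \emph{Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups}, Geom. Funct. Anal. \textbf{30} (2020), 1402--1438.

\bibitem{LS}
T.~de Laat and M.~de la Salle, \emph{Actions of higher rank groups on uniformly convex Banach spaces}, arXiv:2303.01405.

\bibitem{MR}
J.~J. Millson and M.~S. Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 103--123.

\bibitem{Scott}
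P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\end{thebibliography}

\end{document}
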